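\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The third law for the Hubbard model]
{The third law of thermodynamics for the half-filled Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the entropy per site of the Hubbard model on $\Z^d$ when the
temperature $T$ is sent to zero after the thermodynamic limit. We prove that
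it tends to zero at half filling, in every dimension and for every value of the
coupling constant. For the attractive model we obtain the same conclusion at
all but countably many chemical potentials, with the rate $O(T\log^2(1/T))$ at
almost all of them. The proofs rest on a finite volume inequality, valid on
every graph, which bounds the entropy by a second difference of the pressure in
the chemical potential. It is obtained by cutting the trace open with two
pulses of a pairing field and controlling the cost of this deformation by
negative correlation inequalities.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Hubbard model describes electrons which hop on a lattice and interact only
when two of them occupy the same site. Let $\Lambda=(\Z/L\Z)^d$ with $L\ge4$
even, and let $V=L^d$. We write $c_{x\sigma}$ for the fermion annihilation
operators, where $x\in\Lambda$ and $\sigma\in\{\uparrow,\downarrow\}$, and
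$n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$. Given a coupling constant $U\in\R$ and
a chemical potential $\mu\in\R$, the Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{\sigma}\sum_{x\sim y}c_{x\sigma}^*c_{y\sigma}
+U\sum_x\bigl(n_{x\uparrow}-\tfrac12\bigr)\bigl(n_{x\downarrow}-\tfrac12\bigr)
-\mu N,
\end{equation}
where $x\sim y$ runs over ordered pairs of neighbors and
$N=\sum_x(n_{x\uparrow}+n_{x\downarrow}-1)$. The model is called repulsive if
$U>0$ and attractive if $U<0$. When $\mu=0$ there is on average one electron
per site, and one speaks of half filling. See~\cite{Tas98} for a survey.

The object of this paper is the entropy per site
\begin{equation*}
s(\beta,\mu)=\limsup_{L\to\infty}\frac{-\Tr\gamma_\beta\log\gamma_\beta}{V},
\qquad \gamma_\beta=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},
\end{equation*}
at inverse temperature $\beta=1/T$. Its limit as $\beta\to\infty$ is called the
residual entropy, and the third law of thermodynamics is the assertion that
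this limit is zero.

\subsection{Residual entropy and counting of low energy states}
Lieb~\cite{Lie89} proved that the half-filled repulsive model has a unique
ground state in finite volume. This determines the entropy when
$\beta\to\infty$ is taken before $L\to\infty$. The third law concerns the
opposite order, and the two limits need not commute even for classical lattice
systems; see Aizenman--Lieb~\cite{AL81}. What has to be counted is the number
$\mathcal{N}_L(\delta)$ of eigenvalues of $H$ within $\delta V$ of the lowest
one. Indeed, the third law is equivalent to
\begin{equation}\label{count}
\lim_{\delta\downarrow0}\limsup_{L\to\infty}\frac1V\log\mathcal{N}_L(\delta)=0.
\end{equation}

Several close relatives of~\eqref{H} violate~\eqref{count}. If the hopping is
removed, the half-filled model with $U\neq0$ has residual entropy $\log2$. The
same value is found in the paramagnetic Mott insulator of dynamical mean field
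theory~\cite{GKKR96}, and some repulsive Hubbard models with a flat band are
known to have positive residual entropy~\cite{Mie12}. For~\eqref{H} itself one
expects the hopping to remove the degeneracy. As far as we know, this had not
been proved at half filling for any $U\neq0$ in any dimension $d\ge2$. We prove
it here for all $U$ and $d$, without any assumption on the presence or absence
of long range order.

\subsection{Setting and results}
Let $E=E_L(\mu)$ be the lowest eigenvalue of $H$. It is standard that the
pressure and the ground state energy per site,
\begin{equation*}
p(\beta,\mu)=\lim_{L\to\infty}\frac1V\log\Tr e^{-\beta H},\qquad
e(\mu)=\lim_{L\to\infty}\frac{E_L(\mu)}{V},
\end{equation*}
exist. The function $e$ is concave and $1$-Lipschitz, and $1-e'(\mu)$ is the
density of electrons at zero temperature. We shall work with
\begin{equation*}
\varphi(\beta,\mu)=p(\beta,\mu)+\beta e(\mu)\in[0,\log4].
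\end{equation*}
The function $R(\beta)=\log\Tr e^{-\beta(H-E)}$ is non-negative, non-increasing
and convex, and the entropy of $\gamma_\beta$ is $R(\beta)-\beta R'(\beta)$.
Hence
\begin{equation}\label{s-phi}
\varphi(\beta,\mu)\le s(\beta,\mu)\le2\varphi(\beta/2,\mu).
\end{equation}
Since moreover
$e^{-\beta\delta V}\mathcal{N}_L(\delta)\le e^{R(\beta)}
\le\mathcal{N}_L(\delta)+4^Ve^{-\beta\delta V}$, this justifies the equivalence
with~\eqref{count}. Our first result is the third law at half filling.

\begin{theorem}\label{half}
For every $d\ge1$ and every $U\in\R$,
\begin{equation*}
\lim_{\beta\to\infty}s(\beta,0)=0.
\end{equation*}
\end{theorem}

\begin{remark}
A boundary term has norm $o(V)$, so~\eqref{count} shows that the ground state
degeneracy is $e^{o(V)}$ under every boundary condition. Also, by the Gibbs
variational principle, the mean entropy of a translation invariant state of
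minimal energy density is at most $\varphi(\beta,0)$ for all $\beta$. Thus
every such state has zero mean entropy.
\end{remark}

In the attractive case we can leave half filling, and we also obtain a rate.

\begin{theorem}\label{attractive}
Let $d\ge1$ and $U\le0$.
\begin{enumerate}
\item If $e$ is differentiable at $\mu$, then
$\lim_{\beta\to\infty}s(\beta,\mu)=0$. In particular, this holds for all but
countably many $\mu$.
\item For Lebesgue almost every $\mu$, there is $C<\infty$ such that
\begin{equation*}
s(\beta,\mu)\le C\,\frac{(\log\beta)^2}{\beta}\qquad\text{for all }\beta\ge2.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
By the particle--hole transformation recalled in Section~\ref{sec-half},
Theorem~\ref{attractive} also describes the half-filled repulsive model in a
uniform magnetic field $2\mu$. The power of $\beta$ cannot be improved in
general, since $s(\beta,\mu)\ge c/\beta$ for large $\beta$ when $U=0$ and
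$|\mu|<2d$. We do not treat possible points $\mu\neq0$ at which the zero
temperature density jumps, nor the doped repulsive model, and we claim no rate
in Theorem~\ref{half}.
\end{remark}

Both theorems come from an inequality that uses no geometry. Let $\Lambda$ be
any set of $V$ sites, let $(k_{xy})$ be a real symmetric matrix and let
$g_x\ge0$. Consider
\begin{equation}\label{general}
H_\mu=\sum_\sigma\sum_{x,y}k_{xy}c_{x\sigma}^*c_{y\sigma}
-\sum_xg_xn_{x\uparrow}n_{x\downarrow}-\mu N .
\end{equation}
Up to an additive constant, \eqref{H} has this form when $U\le0$.

\begin{theorem}[Entropy inequality]\label{inequality}
Let $E(\mu)$ be the lowest eigenvalue of~\eqref{general} and
$Z(\mu)=\Tr e^{-\beta H_\mu}$. For all $\beta,\nu>0$ and $\mu\in\R$,
\begin{equation}\label{main-ineq}
\log Z(\mu)+\beta E(\mu)\le
\log\frac{Z(\mu+\nu)Z(\mu-\nu)}{Z(\mu)^2}+(6+\beta\nu)e^{-\beta\nu/4}V .
\end{equation}
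\end{theorem}

Here is the idea behind~\eqref{main-ineq}. The trace defining $Z$ lives on a
circle of imaginary time. A strong pulse of a pairing field is close to a
multiple of a rank one projection, so inserting it cuts the circle open. Two
antipodal cuts interact through the information carried by the arcs between
them, and this interaction dominates the entropy. On the other hand, negative
correlation inequalities bound the interaction by the weight of transferring
pairs of electrons from one cut to the other. Such a transfer gives the two
arcs different densities, and the second difference of $\log Z$ measures how
easily this can happen.

\subsection{Related works}
The relation between residual entropy and ground state degeneracy was clarified
in~\cite{AL81}. For the Hubbard chain, the thermodynamics can be computed by
the Bethe ansatz under the string hypothesis~\cite{Tak72}. In higher
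dimensions, renormalization group expansions require small $U$. They reach zero
temperature on the half-filled honeycomb lattice, where the Fermi surface
consists of two points~\cite{GM10}, whereas the analysis of the square lattice
in~\cite{BGM06} is made away from half filling and stops at an exponentially
small temperature. For free fermions it is a familiar idea to bound an entropy
by particle number fluctuations, see for instance~\cite{GK06}.
Theorem~\ref{inequality} is a bound of this kind at arbitrary coupling.

Many of the results valid for all $U$ use the spin reflection positivity
of~\cite{Lie89}. Among them are the susceptibility bounds of
Kubo--Kishi~\cite{KK90} and the sign rule of Shen--Qiu--Tian~\cite{SQT94} for
correlations in the finite volume ground state. For the attractive model,
\cite{KK90} bounds the spin susceptibility and not the compressibility, so it
does not control the right-hand side of~\eqref{main-ineq}. In
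Proposition~\ref{positivity} we extend the sign rule to all states with
subextensive excess energy, by a quantitative version of Lieb's uniqueness
argument. Spin reflection positivity is also applied to low energy states in
the recent preprint~\cite{NoSC26}, in order to exclude superconductivity.

Our other tool is a Lee--Yang theorem. Rayudu, Misawa, Zhao and
Takahashi~\cite{RMZT26} proved one for a class of interacting fermions that
contains the attractive Hubbard model in a pairing field. We need a version
with fields depending on space and time. We derive it by the method of
Lieb--Sokal~\cite{LS81}, and we deduce negative correlations from it as in the
theory of strongly Rayleigh measures~\cite{BBL09}. Zero-freeness has recently
been shown to yield spectral gaps in a nonzero field~\cite{RT26,BGLW26}. A gap
proportional to the field does not imply the third law at zero field, as the
model without hopping shows.

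\subsection{Organization of the paper}
In Section~\ref{sec-half} we fix notation and deduce Theorem~\ref{half} from
Theorem~\ref{attractive}. This is the only place where the connectedness of the
lattice is used. Section~\ref{sec-ineq} contains the proof of
Theorem~\ref{inequality}, and Section~\ref{sec-attr} that of
Theorem~\ref{attractive}. From Section~\ref{sec-half} they use only the
notation and Lemma~\ref{LY}, which is proved in the Appendix.

\section{Proof of Theorem~\ref{half}}\label{sec-half}

We use the matrix representation of~\cite{Lie89}. Let $\F$ be the Fock space of
spinless fermions on $\Lambda$, with operators $c_x$ and $n_x=c_x^*c_x$, which
are real matrices in the occupation basis. We identify $\F\otimes\F$ with the
space of matrices $W$ on $\F$, so that
\begin{equation*}
(X\otimes\bar Y)W=XWY^*,\qquad \langle W,W'\rangle=\tr W^*W'.
\end{equation*}
Here $\tr$ is the trace on $\F$, while $\Tr$ is the trace on $\F\otimes\F$. We
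write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the
operator norm. With $n=\sum_xn_x$, represent $c_{x\uparrow}$ by $c_x\otimes1$
and $c_{x\downarrow}$ by $(-1)^n\otimes c_x$, and then conjugate by the unitary
$(-1)^{n(n-1)/2}\otimes1$. After this, $c_{x\uparrow}^*c_{y\uparrow}$ and
$c_{x\downarrow}^*c_{y\downarrow}$ become $c_x^*c_y\otimes1$ and
$1\otimes c_x^*c_y$, and the pair annihilation operator is
\begin{equation*}
\Delta_x:=c_{x\downarrow}c_{x\uparrow}=c_x\otimes c_x .
\end{equation*}

\begin{lemma}\label{LY}
Let $H$ be of the form~\eqref{general}, let $t_1,\dots,t_l\ge0$, and set
\begin{equation*}
\mathcal{Z}(z,w)=\Tr\prod_{j=1}^l
\exp\Bigl\{-t_jH+\sum_x(z_{jx}\Delta_x+w_{jx}\Delta_x^*)\Bigr\}.
\end{equation*}
\begin{enumerate}
\item $\mathcal{Z}\neq0$ if all the variables have positive real part.
\item If all the variables are non-negative, then $\mathcal{Z}>0$ and, for
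$i\neq j$,
\begin{equation*}
\frac{\partial^2\log\mathcal{Z}}{\partial z_{ix}\partial z_{jy}}\le0,\qquad
\frac{\partial^2\log\mathcal{Z}}{\partial w_{ix}\partial w_{jy}}\le0,\qquad
\frac{\partial^2\log\mathcal{Z}}{\partial z_{ix}\partial w_{jy}}\ge0 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $g=|U|$. Define the spin $S_x=(S_x^1,S_x^2,S_x^3)$, with self-adjoint
components, by $S_x^1-iS_x^2=c_{x\downarrow}^*c_{x\uparrow}$ and
$2S_x^3=n_{x\uparrow}-n_{x\downarrow}$. The particle--hole transformation
$c_{x\downarrow}\mapsto(-1)^{|x|_1}c_{x\downarrow}^*$ is implemented by a
unitary. It preserves the hopping term, changes the sign of $U$, and maps
\begin{equation}\label{ph}
S_x^1-iS_x^2\mapsto(-1)^{|x|_1}\Delta_x,\qquad 2\sum_xS_x^3\mapsto N .
\end{equation}
Thus $s(\beta,0)$ depends only on $g$, and we may take $U=-g$. By
Theorem~\ref{attractive}, it is enough to show that $e$ is differentiable at
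$0$. For $g=0$ this holds because the zero set of
$\theta\mapsto\sum_{i=1}^d\cos\theta_i$ has Lebesgue measure zero. For $g>0$
the main step is the following.

\begin{proposition}\label{positivity}
Let $U=-g<0$ and $\mu=0$. Let $\gamma_L$ be density matrices with
$\Tr\gamma_L(H-E)=o(V)$. Then for every $r\in\Z^d\setminus\{0\}$,
\begin{equation*}
\liminf_{L\to\infty}\frac1V\sum_{x\in\Lambda}
\Re\Tr\gamma_L\Delta_x^*\Delta_{x+r}\ge0 .
\end{equation*}
\end{proposition}

We postpone its proof and finish that of the theorem. It is convenient to use
the repulsive model, whose symmetry under spin rotations is explicit. Call a
state on the even fermion algebra of $\Z^d$ \emph{periodic} if it is invariant
under the translations by $x$ with $|x|_1$ even. We use two standard facts,
see~\cite[Section~4.3]{BR87} and~\cite{AM03}. First, the ground state energy
per site of a periodic finite range interaction is the minimum of the energy
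density over the compact convex set of periodic states. Second, an extreme
periodic state $\omega$ is ergodic: if $Y_x$ is the translate of $Y$, then the
average of $\omega(XY_x)$ over even $x$ in a growing box tends to
$\omega(X)\omega(Y)$.

Let $\G$ be the set of periodic states of minimal energy density for $U=g$ and
$\mu=0$. It is a compact face of the set of periodic states, and it is
invariant under spin rotations and all lattice translations. For $\omega\in\G$,
let $m_+$ and $m_-\in\R^3$ be the values of $\omega(S_x)$ at even and odd
sites. For $h=(h_+,h_-)\in\R^3\times\R^3$, let
\begin{equation*}
B(h)=\sum_{x\text{ even}}h_+\cdot S_x+\sum_{x\text{ odd}}h_-\cdot S_x,
\end{equation*}
and let $\tilde e(h)$ be the ground state energy per site after $B(h)$ is
subtracted from the Hamiltonian. Then
\begin{equation}\label{Psi}
\Psi(h):=\lim_{t\downarrow0}\frac{\tilde e(0)-\tilde e(th)}{t}
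=\max_{\omega\in\G}\frac{h_+\cdot m_++h_-\cdot m_-}{2}.
\end{equation}
Indeed, the elements of $\G$ are trial states for $\tilde e(th)$, and every
accumulation point as $t\downarrow0$ of minimizers for $\tilde e(th)$ lies in
$\G$. By~\eqref{ph}, we have $e(\mu)=\tilde e(h)$ for $h_+=h_-=(0,0,2\mu)$. It
therefore suffices to prove that
\begin{equation}\label{no-moment}
m_++m_-=0\qquad\text{for all }\omega\in\G.
\end{equation}

We first consider an extreme point $\omega$ of $\G$. Its restriction to a box
of side $L$, regarded as a state on the torus, has energy $E+o(V)$. For odd
$r$, the transformation~\eqref{ph} maps $S_x^1S_{x+r}^1+S_x^2S_{x+r}^2$ to
$-\frac12(\Delta_x^*\Delta_{x+r}+\Delta_{x+r}^*\Delta_x)$. We apply
Proposition~\ref{positivity}, average over odd $r$ and use ergodicity, and
obtain $m_+^1m_-^1+m_+^2m_-^2\le0$. The same holds for every rotation of
$\omega$, so the projections of $m_+$ and $m_-$ on any plane have a
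non-positive inner product. Now two unit vectors $u,v$ with $u+v\neq0$ have the
same nonzero projection on a plane that contains $u+v$ and is orthogonal to
$u-v$. Hence $m_+$ and $m_-$ point in opposite directions, or one of them is
zero. In particular, their second components satisfy
\begin{equation}\label{antiparallel}
m_+^2m_-^2\le0\qquad\text{for every extreme point of }\G.
\end{equation}

Next we restrict to fields with $h_\pm^3=0$ and show that $\Psi$ is real
analytic on $\{h\in\R^4:h_+^1>0>h_-^1\}$. Under~\eqref{ph}, $B(h)$ becomes
$\sum_x(z_x\Delta_x+w_x\Delta_x^*)$, where on even and odd sites respectively
\begin{equation*}
z_x=\pm\tfrac12(h_\pm^1+ih_\pm^2),\qquad w_x=\pm\tfrac12(h_\pm^1-ih_\pm^2).
\end{equation*}
Let $\Omega\subset\C^4$ be the open convex cone on which these four numbers
have positive real part. Its real points are exactly those with
$h_+^1>0>h_-^1$. By Lemma~\ref{LY}(1), the partition function $\tilde Z(h)$ in
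the field $h$ has no zero in $\Omega$. For $t>0$ we can thus define the
holomorphic function
\begin{equation*}
F_{L,\beta,t}(h)=\frac1{t\beta V}\log\frac{\tilde Z(th)}{\tilde Z(0)},
\qquad h\in\Omega,
\end{equation*}
choosing the branch which is real at real points. The Trotter formula and
H\"older's inequality for traces give
$|\tilde Z(th)|\le\tilde Z(0)e^{t\beta\|B(h)\|}$, so that
$|e^{F_{L,\beta,t}(h)}|\le e^{C|h|}$ with an absolute constant $C$. By Montel's
theorem, the restrictions to $\Omega\cap\R^4$ of the holomorphic functions
obeying this bound form a class closed under pointwise limits. Letting
$L\to\infty$, $\beta\to\infty$ and $t\downarrow0$ in turn, we find that
$e^\Psi$ belongs to this class. This proves the analyticity.

Finally, fix $a>0$ and take $h_\pm=(\pm a,1,0)$. For any maximizer
in~\eqref{Psi}, the vector $\frac12(m_+^1,m_+^2,m_-^1,m_-^2)$ is a subgradient
of $\Psi$ at $h$. By differentiability, it is the same for all maximizers. A
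unit translation followed by the spin rotation by $\pi$ about the second axis
maps maximizers to maximizers and exchanges $m_+^2$ with $m_-^2$. Hence
$m_+^2=m_-^2$ for every maximizer. Some maximizer is an extreme point of $\G$,
so this common value is zero by~\eqref{antiparallel}. Since $|m_\pm|\le1/2$, we
get $\Psi(h)\le a/2$, and therefore
\begin{equation*}
\tfrac12(m_+^2+m_-^2)\le\Psi(h)+\tfrac a2\le a\qquad\text{for all }\omega\in\G.
\end{equation*}
Letting $a\downarrow0$ and using the rotation invariance of $\G$, we arrive
at~\eqref{no-moment}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positivity}]
Set $K=-\sum_{x\sim y}c_x^*c_y$ and $\Theta_y=1-2n_y$. The $\Theta_y$ are
commuting self-adjoint unitaries, and
\begin{equation}\label{HW}
HW=KW+WK-\frac g4\sum_y\Theta_yW\Theta_y .
\end{equation}
We will split a low energy state into its positive and negative parts and show
that the operators $c_x^*c_{x+r}$ hardly connect the two. Let
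\begin{equation*}
Q=\frac1{2V}\sum_x(\Delta_x^*\Delta_{x+r}+\Delta_{x+r}^*\Delta_x),
\qquad\|Q\|\le1 .
\end{equation*}
Choose $t_L\to\infty$ such that $t_L\Tr\gamma_L(H-E)=o(V)$, and let $W$ be a
normalized eigenvector for the lowest eigenvalue of $Q+t_L(H-E)/V$. This
operator commutes with $W\mapsto W^*$, so we may take $W$ Hermitian. Comparison
with $\gamma_L$ gives
\begin{equation*}
\langle W,QW\rangle\le\Tr\gamma_LQ+o(1),\qquad\langle W,(H-E)W\rangle=o(V).
\end{equation*}
It is thus enough to show that every subsequence has a further subsequence
along which $\liminf\langle W,QW\rangle\ge0$.

Write $W=W_+-W_-$ with $W_\pm\ge0$ and $W_+W_-=0$. By~\eqref{HW},
\begin{equation*}
\langle W_+,(H-E)W_-\rangle=-\frac g4\sum_y\tr W_+\Theta_yW_-\Theta_y\le0 .
\end{equation*}
Expanding $\langle W,(H-E)W\rangle$, we conclude that
\begin{equation}\label{both-low}
\langle W_\pm,(H-E)W_\pm\rangle=o(V).
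\end{equation}
The next lemma says that a positive matrix $P$ of low energy almost dominates a
multiple of $\Theta_yP\Theta_y$, for most sites $y$.

\begin{lemma}\label{domination}
Let $P\ge0$ satisfy $\|P\|_2\le1$ and $\langle P,(H-E)P\rangle\le\delta V$.
Then for all $\tau\in(0,1]$ and all matrices $T_y\ge0$ with $\|T_y\|_2\le1$,
\begin{equation*}
\frac1V\sum_y\tr\Theta_yP\Theta_yT_y\le\frac1{4\tau V}\sum_y\tr PT_y
+C\Bigl(\sqrt\tau+\frac\delta\tau\Bigr)^{1/2},
\end{equation*}
where $C$ depends only on $d$ and $g$.
\end{lemma}

\begin{proof}
Let $P_y=\Theta_yP\Theta_y$, $\rho=P^2$ and $\rho_y=P_y^2$. For a matrix
$M\ge0$ we have
\begin{equation*}
\langle\sqrt M,H\sqrt M\rangle=2\tr KM-\frac g4\sum_yI_y(M),\qquad
I_y(M)=\tr\sqrt M\,\Theta_y\sqrt M\,\Theta_y .
\end{equation*}
The function $I_y$ is concave by the Wigner--Yanase theorem~\cite{WY63}, and it
is invariant under conjugation by any $\Theta_x$. For $\epsilon\in(0,1]$,
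consider the commuting trace preserving maps
$\mathcal{D}_yM=(M+\epsilon\Theta_yM\Theta_y)/(1+\epsilon)$, and let
$\tilde\rho=(\prod_y\mathcal{D}_y)\rho$. By concavity and the operator
monotonicity of the square root,
\begin{equation*}
I_y(\tilde\rho)\ge I_y(\mathcal{D}_y\rho)
=\frac{\tr\sqrt{\rho+\epsilon\rho_y}\sqrt{\rho_y+\epsilon\rho}}{1+\epsilon}
\ge\frac{I_y(\rho)+G_y}{1+\epsilon}\ge I_y(\rho)-\epsilon+\frac{G_y}2,
\end{equation*}
where $G_y=\tr(\sqrt{\rho+\epsilon\rho_y}-P)P_y\ge0$. Moreover
$\tr K\tilde\rho=(\frac{1-\epsilon}{1+\epsilon})^2\tr K\rho$ and
$\|K\|\le2dV$. Since the energy of $\sqrt{\tilde\rho}$ is at least $E\tr\rho$,
it follows that
\begin{equation}\label{gain}
\frac1V\sum_yG_y\le C(\delta+\epsilon).
\end{equation}

Fix $y$. Let $v_j$ be orthonormal eigenvectors of $P_y$ spanning its range,
with eigenvalues $b_j>0$. For $M\ge0$ and $t>0$, define
\begin{equation*}
\alpha_t(M)=\sum_jtb_j^4\,\bigl\langle v_j,(M+tb_j^2)^{-1}v_j\bigr\rangle .
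\end{equation*}
This is non-decreasing in $t$ and non-increasing in $M$. In particular
$\alpha_t(\rho+\epsilon\rho_y)\le\alpha_t(\epsilon\rho_y)\le t/\epsilon$. The
identity
\begin{equation*}
b\sqrt m=\frac1\pi\int_0^\infty\Bigl(b^2-\frac{tb^4}{m+tb^2}\Bigr)
\frac{dt}{\sqrt t}\qquad(m\ge0,\ b>0)
\end{equation*}
gives
\begin{equation*}
G_y=\frac1\pi\int_0^\infty
\bigl(\alpha_t(\rho)-\alpha_t(\rho+\epsilon\rho_y)\bigr)\frac{dt}{\sqrt t}
\ge\frac{2\tau}\pi\Bigl(\alpha_{\tau^2}(\rho)-\frac{4\tau^2}\epsilon\Bigr),
\end{equation*}
where we have restricted the non-negative integrand to $[\tau^2,4\tau^2]$.
Write $\alpha(y)=\alpha_{\tau^2}(\rho)$. Taking $\epsilon=\tau^{3/2}$
in~\eqref{gain}, we obtain
\begin{equation}\label{alpha}
\frac1V\sum_y\alpha(y)\le C\Bigl(\sqrt\tau+\frac\delta\tau\Bigr).
\end{equation}

Now let $u_i$ be an orthonormal eigenbasis of $P$, with eigenvalues $a_i$, and
set
\begin{equation*}
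Y=\int_0^\infty P^{1/2}e^{-sP}P_y^{1/2}e^{-s\tau P_y}\,ds .
\end{equation*}
Since $\int_0^\infty Pe^{-2sP}ds\le\frac12$ and
$\int_0^\infty P_ye^{-2s\tau P_y}ds\le\frac1{2\tau}$, the Schwarz inequality
gives $\|Y\|^2\le1/(4\tau)$. Computing matrix elements between $u_i$ and $v_j$,
we find
\begin{equation*}
\|P_y-P^{1/2}YP_y^{1/2}\|_2^2
=\sum_{i,j}\frac{\tau^2b_j^4}{(a_i+\tau b_j)^2}|\langle u_i,v_j\rangle|^2
\le\alpha(y).
\end{equation*}
Consequently,
\begin{equation*}
\begin{split}
\tr P_yT_y&\le\|Y\|(\tr PT_y)^{1/2}(\tr P_yT_y)^{1/2}+\sqrt{\alpha(y)}\\
&\le\frac12\tr P_yT_y+\frac1{8\tau}\tr PT_y+\sqrt{\alpha(y)} .
\end{split}
\end{equation*}
We average over $y$ and conclude by~\eqref{alpha} and Jensen's inequality.
\end{proof}

Let $\mathcal{A}$ be the algebra of number conserving polynomials in the
operators $c_y,c_y^*$, $y\in\Z^d$. For $X\in\mathcal{A}$, let $X_x$ be its
translate by $x$, which acts on $\F$ when $L$ is large. Since $\mathcal{A}$ has
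countable dimension, we can pass to a subsequence along which
\begin{equation*}
q(X,Y)=\lim_{L\to\infty}\frac1V\sum_x\tr W_+X_xW_-Y_x^*
\end{equation*}
exists for all $X,Y\in\mathcal{A}$. This sesquilinear form is positive
semidefinite and translation invariant. Let $\J=\{X:q(X,X)=0\}$. It is a linear
space, and $q(X,\cdot)=0$ for $X\in\J$. Clearly $1\in\J$. We claim that
\begin{equation}\label{closure}
X\in\J\quad\Longrightarrow\quad\Theta_yX,\ X\Theta_y,\ [K,X]\in\J
\qquad(y\in\Z^d).
\end{equation}

We may assume $\|X\|\le1$. In view of~\eqref{both-low},
Lemma~\ref{domination} with $P=W_+$ and $T_{x+y}=X_xW_-X_x^*$ gives
$q(\Theta_yX,\Theta_yX)\le C\tau^{1/4}$ for every $\tau\in(0,1]$. Hence
$\Theta_yX\in\J$. The choice $P=W_-$ and $T_{x+y}=X_x^*W_+X_x$ gives
$X\Theta_y\in\J$.

For the commutator, let $O=\sum_xO_x$ be the sum of the translates of an even
local self-adjoint operator on $\F\otimes\F$. Then $\|[O,[O,H]]\|\le CV$.
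Expanding $e^{-itO}He^{itO}\ge E$ to second order, for both signs of $t$, we
get
\begin{equation*}
|t|\,|\langle\psi,[H,O]\psi\rangle|\le\langle\psi,(H-E)\psi\rangle
+Ct^2V\langle\psi,\psi\rangle .
\end{equation*}
We apply this to $\psi=W_++i^jW_-$, $0\le j\le3$, and let $L\to\infty$ and then
$t\to0$. By~\eqref{both-low} and polarization,
$\langle W_+,[H,O]W_-\rangle=o(V)$. By linearity this extends to
$O_x=X_x\otimes\bar Y_x$ with $X,Y\in\mathcal{A}$. Computing the commutator
from~\eqref{HW}, we obtain
\begin{equation*}
q([K,X],Y)+q(X,[K,Y])
=\frac g4\sum_y\bigl(q(\Theta_yX,\Theta_yY)-q(X\Theta_y,Y\Theta_y)\bigr),
\end{equation*}
where only the sites in the supports of $X$ and $Y$ contribute. If $X\in\J$,
every term except the first vanishes. Taking $Y=[K,X]$ completes the proof
of~\eqref{closure}.

It follows from~\eqref{closure} that $c_0^*c_0\in\J$, and that $\J$ is
invariant under the commuting maps $[n_z,\cdot\,]$, $z\in\Z^d$. The monomial
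$c_x^*c_y$ is a joint eigenvector of these maps, with eigenvalues
$\delta_{zx}-\delta_{zy}$. Suppose that $c_0^*c_v\in\J$. Then $\J$ contains
\begin{equation*}
[K,c_0^*c_v]=\sum_{y\sim v}c_0^*c_y-\sum_{x\sim0}c_x^*c_v,
\end{equation*}
and hence also its component in each joint eigenspace. For $y\sim v$ with
$y\neq0$, the monomial $c_0^*c_y$ is such a component. By induction on $|y|_1$
we conclude that $c_0^*c_y\in\J$ for all $y\in\Z^d$.

Finally let $X=c_0^*c_r$. Both $X$ and $X^*$ belong to $\J$, the latter being a
translate of $c_0^*c_{-r}$. Since $\tr W_\pm X_xW_\pm X_x^*\ge0$, we have
\begin{equation*}
\langle W,QW\rangle=\frac1V\sum_x\tr WX_xWX_x^*
\ge-q(X,X)-q(X^*,X^*)-o(1)=-o(1),
\end{equation*}
as required.
\end{proof}

\section{An entropy inequality in finite volume}\label{sec-ineq}

Throughout this section $H=H_\mu$ is the Hamiltonian~\eqref{general}. We
abbreviate $Z=Z(\mu)$ and $E=E(\mu)$, and we set
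\begin{equation*}
\theta=\beta\nu,\qquad A=e^{-\beta H/2},\qquad\Delta=\sum_x\Delta_x .
\end{equation*}
To $\xi=(z,w)\in[0,\infty)^2$ we associate the pulse
$D_\xi=e^{z\Delta+w\Delta^*}$, and we define the symmetric function
\begin{equation*}
f(\xi,\eta)=\log\Tr D_\xi AD_\eta A .
\end{equation*}
Given $\lambda>0$, we use the four pulses
\begin{equation*}
\mathsf{o}=(0,0),\qquad\mathsf{a}=(\lambda,0),\qquad
\mathsf{b}=(0,\lambda),\qquad\mathsf{c}=(\lambda,\lambda).
\end{equation*}
The pulse $\mathsf{c}$ is the cut. The pulse $\mathsf{a}$ only removes pairs,
and $\mathsf{b}$ only adds them. We first bound the interaction of two cuts.

\begin{proposition}\label{two-cuts}
For all $\lambda,\nu>0$,
\begin{equation*}
\log Z+f(\mathsf{c},\mathsf{c})-2f(\mathsf{c},\mathsf{o})
\le\log\frac{Z(\mu+\nu)Z(\mu-\nu)}{Z^2}+4\lambda e^{-\theta/2}V .
\end{equation*}
\end{proposition}

\begin{proof}
Write $(z,w)\preceq(z',w')$ if $z\le z'$ and $w\ge w'$. If $\xi\preceq\xi'$ and
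$\eta\preceq\eta'$, then by Lemma~\ref{LY}(2) the mixed derivative of $f$ along
the segments $[\xi,\xi']$ and $[\eta,\eta']$ is non-positive. Integrating it,
we get
\begin{equation}\label{submodular}
f(\xi,\eta)+f(\xi',\eta')\le f(\xi,\eta')+f(\xi',\eta).
\end{equation}
We have $\mathsf{b}\preceq\mathsf{c}\preceq\mathsf{a}$ and
$\mathsf{o}\preceq\mathsf{a}$, so~\eqref{submodular} yields
\begin{equation*}
\begin{split}
f(\mathsf{c},\mathsf{c})+f(\mathsf{a},\mathsf{a})
&\le2f(\mathsf{c},\mathsf{a}),\\
f(\mathsf{b},\mathsf{o})+f(\mathsf{c},\mathsf{a})
&\le f(\mathsf{b},\mathsf{a})+f(\mathsf{c},\mathsf{o}).
\end{split}
\end{equation*}
Since $A$ commutes with $N$, only terms with equally many factors $\Delta$ and
$\Delta^*$ contribute to the traces. Hence
$f(\mathsf{a},\mathsf{a})=f(\mathsf{b},\mathsf{o})=\log Z$, and therefore
\begin{equation}\label{transfer}
\log Z+f(\mathsf{c},\mathsf{c})-2f(\mathsf{c},\mathsf{o})
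\le2\bigl(f(\mathsf{a},\mathsf{b})-\log Z\bigr).
\end{equation}

To estimate the right-hand side, let
$A_\pm=e^{-\beta H_{\mu\pm\nu}/2}=Ae^{\pm\theta N/2}$. We have
$e^{\theta N/2}\Delta e^{-\theta N/2}=e^{-\theta}\Delta$. With
$\lambda'=\lambda e^{-\theta/2}$, this gives
\begin{equation*}
e^{f(\mathsf{a},\mathsf{b})}
=\Tr e^{\lambda e^{-\theta}\Delta}A_+e^{\lambda\Delta^*}A_-
=\Tr e^{\lambda'\Delta}A_+e^{\lambda'\Delta^*}A_-,
\end{equation*}
where the second equality again uses that only equal powers of $\Delta$ and
$\Delta^*$ contribute. As $\|\Delta\|\le V$ and
$\|A_\pm\|_2^2=Z(\mu\pm\nu)$, the last trace is at most
$e^{2\lambda'V}(Z(\mu+\nu)Z(\mu-\nu))^{1/2}$. We insert this
in~\eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
We bound the left-hand side in Proposition~\ref{two-cuts} from below. For
$t\ge0$, let
\begin{equation*}
\Pi_t=e^{t(\Delta+\Delta^*-V)},\qquad u(t)=\log\Tr\Pi_te^{-\beta H}.
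\end{equation*}
The normalizing factors $e^{\lambda V}$ cancel, so that
\begin{equation}\label{normalized}
f(\mathsf{c},\mathsf{c})-2f(\mathsf{c},\mathsf{o})
=\log\Tr\Pi_\lambda A\Pi_\lambda A-2u(\lambda).
\end{equation}
On the four states of the site $x$, the operator $\Delta_x+\Delta_x^*$ has
eigenvalues $1,0,0,-1$. Hence $\|\Pi_\kappa\|_2=(1+e^{-2\kappa})^V$ for
$\kappa>0$. Using $e^{-\beta H}\le e^{-\beta E/2}A$ and the Schwarz inequality,
we get
\begin{equation*}
\begin{split}
e^{u(\lambda+\kappa)}
&\le e^{-\beta E/2}\Tr\Pi_\kappa(\Pi_{\lambda/2}A\Pi_{\lambda/2})\\
&\le e^{-\beta E/2}(1+e^{-2\kappa})^V(\Tr\Pi_\lambda A\Pi_\lambda A)^{1/2}.
\end{split}
\end{equation*}
Together with~\eqref{normalized}, this shows that
\begin{equation}\label{lower}
f(\mathsf{c},\mathsf{c})-2f(\mathsf{c},\mathsf{o})
\ge\beta E-2\bigl(u(\lambda)-u(\lambda+\kappa)\bigr)-2e^{-2\kappa}V .
\end{equation}

It remains to bound the increment of $u$ uniformly in $\beta$. Up to a
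constant,
\begin{equation}\label{split}
H=K'\otimes1+1\otimes K'-\sum_xg_x\,n_x\otimes n_x,
\end{equation}
where $K'=\sum_{x,y}(k_{xy}-\mu\delta_{xy})c_x^*c_y$. By the Trotter formula,
$e^{-\beta H}$ is a completely positive map on matrices, that is,
$e^{-\beta H}=\sum_iM_i\otimes\bar M_i$ for some matrices $M_i$. Let $\Phi$ be
$2^{-V/2}$ times the identity matrix. It is a unit vector, and
$(\Delta+\Delta^*)\Phi=V\Phi$ because $c_xc_x^*+c_x^*c_x=1$. Thus $\Pi_\lambda$
dominates the projection on $\Phi$, and
\begin{equation*}
Z=\sum_i|\tr M_i|^2\le2^V\sum_i\tr M_iM_i^*
=4^V\langle\Phi,e^{-\beta H}\Phi\rangle\le4^Ve^{u(\lambda)} .
\end{equation*}
The function $u$ is convex, being the logarithm of the Laplace transform of a
positive measure. Therefore
\begin{equation}\label{increment}
u(\lambda)-u(\lambda+\kappa)\le\frac\kappa\lambda\bigl(u(0)-u(\lambda)\bigr)
\le\frac{\kappa\log4}\lambda V .
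\end{equation}
Proposition~\ref{two-cuts}, \eqref{lower} and~\eqref{increment} combine to
\begin{equation*}
\log Z+\beta E\le\log\frac{Z(\mu+\nu)Z(\mu-\nu)}{Z^2}
+\Bigl(4\lambda e^{-\theta/2}+\frac{2\kappa\log4}\lambda+2e^{-2\kappa}\Bigr)V .
\end{equation*}
The choice $\lambda=e^{\theta/4}$ and $\kappa=\theta/8$
gives~\eqref{main-ineq}.
\end{proof}

\section{Proof of Theorem~\ref{attractive}}\label{sec-attr}

The right-hand side of~\eqref{main-ineq} involves the pressure at positive
temperature. We replace it with the ground state energy by iterating the
inequality.

\begin{proof}[Proof of Theorem~\ref{attractive}]
Fix $\beta,\theta>0$, and let $\nu=\theta/\beta$ and
$r(\theta)=(6+\theta)e^{-\theta/4}$. For $j\in\Z$, write
$\varphi_j=\varphi(\beta,\mu+j\nu)$ and $e_j=e(\mu+j\nu)$. We apply
Theorem~\ref{inequality} at $\mu+j\nu$, divide by $V$ and let $L\to\infty$.
Substituting $p=\varphi-\beta e$, we obtain
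\begin{equation*}
3\varphi_j\le\varphi_{j+1}+\varphi_{j-1}
+\beta(2e_j-e_{j+1}-e_{j-1})+r(\theta).
\end{equation*}
Let $e'_\pm$ be the one-sided derivatives of $e$, and let
\begin{equation*}
\chi(t)=e'_-(\mu-t)-e'_+(\mu+t)\in[0,2],\qquad t>0 .
\end{equation*}
By concavity, $\chi$ is non-decreasing and
$2e_j-e_{j+1}-e_{j-1}\le\nu\chi((|j|+1)\nu)$. Hence
\begin{equation*}
\varphi_j\le\frac23\cdot\frac{\varphi_{j+1}+\varphi_{j-1}}2
+\frac13\Bigl(\theta\chi\bigl((|j|+1)\nu\bigr)+r(\theta)\Bigr).
\end{equation*}
We iterate this starting from $j=0$. After $n$ steps only the indices
$|j|\le n$ occur, and their total weight is $(2/3)^n$. Since
$0\le\varphi_j\le\log4$, we conclude that
\begin{equation}\label{final}
\varphi(\beta,\mu)\le r(\theta)+\frac\theta3\sum_{n\ge0}\Bigl(\frac23\Bigr)^n
\chi\Bigl(\frac{(n+1)\theta}\beta\Bigr).
\end{equation}

If $e$ is differentiable at $\mu$, then $\chi(t)\to0$ as $t\downarrow0$. By
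dominated convergence,
$\limsup_{\beta\to\infty}\varphi(\beta,\mu)\le r(\theta)$. We let
$\theta\to\infty$ and use~\eqref{s-phi} to obtain the first assertion.

The monotone function $e'_+$ has a finite derivative at almost every $\mu$. At
such a point there is $C<\infty$ with $\chi(t)\le Ct$ for all $t>0$,
and~\eqref{final} becomes
\begin{equation*}
\varphi(\beta,\mu)\le r(\theta)+\frac{3C\theta^2}{\beta}.
\end{equation*}
Taking $\theta=4\log\beta$ and using~\eqref{s-phi} once more proves the second
assertion for large $\beta$. For bounded $\beta$ it follows from $s\le\log4$.
\end{proof}

\section*{Appendix}

Here we prove Lemma~\ref{LY}. We may assume that $H$ is given
by~\eqref{split}. Since $n_x\otimes n_x=\Delta_x^*\Delta_x$, the $j$-th factor
in $\mathcal{Z}$ is the limit as $m\to\infty$, locally uniformly in $(z,w)$, of
the $m$-th power of
\begin{equation*}
(e^{-t_jK'/m})^{\otimes2}\prod_x
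\Bigl(1+\frac{t_jg_x}m\Delta_x^*\Delta_x\Bigr)
\Bigl(1+\frac{z_{jx}}m\Delta_x\Bigr)\Bigl(1+\frac{w_{jx}}m\Delta_x^*\Bigr).
\end{equation*}
Replace each occurrence of $z_{jx}/m$ or $w_{jx}/m$ in the approximating trace
by a variable of its own. We call a polynomial $P(z,w)$ \emph{admissible} if it
is affine in each variable, its coefficients are non-negative, $P(0,0)>0$, each
monomial contains equally many $z$ and $w$ variables, and $P\neq0$ when all the
variables have positive real part. We claim that the approximating trace is
admissible.

Suppose first that $g_x=0$ for all $x$. After moving the exponentials to the
left, the trace takes the form
\begin{equation*}
\Tr(e^{-tK'})^{\otimes2}\prod_i(1+\zeta_i\,a_i\otimes a_i),
\qquad t=\sum_jt_j .
\end{equation*}
Here the indices split into two sets $I$ and $J$. For $i\in I$, $a_i$ is a real
linear combination of the $c_x$ and $\zeta_i=z_i$. For $i\in J$, $a_i$ is a
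real linear combination of the $c_x^*$ and $\zeta_i=w_i$. Let
$\langle\cdot\rangle$ be the expectation in the quasi-free state proportional
to $e^{-tK'}$. Define the real $I\times J$ matrix $G$ by
$G_{ij}=\langle a_ia_j\rangle$ for $i<j$ and $G_{ij}=-\langle a_ja_i\rangle$
for $i>j$. By Wick's theorem, for $S\subset I$ and $S'\subset J$, the
expectation of the ordered product of the $a_i$, $i\in S\cup S'$, is
$\pm\det G_{S,S'}$ if $|S|=|S'|$ and zero otherwise. By the Cauchy--Binet
formula, the trace is therefore $(\tr e^{-tK'})^2$ times
\begin{equation*}
\sum_{|S|=|S'|}(\det G_{S,S'})^2\prod_{i\in S}z_i\prod_{j\in S'}w_j
=\det(1+zGwG^{\mathsf T}),
\end{equation*}
where $z$ and $w$ are read as diagonal matrices. If all the variables have
positive real part, then $z^{-1}+GwG^{\mathsf T}$ has a positive definite
Hermitian part, and the determinant is not zero. This proves the claim in the
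absence of interaction.

In general, a factor $1+u\Delta_x^*\Delta_x$ with $u\ge0$ is obtained from
$(1+w\Delta_x^*)(1+z\Delta_x)$, where $z$ and $w$ are two new variables, by
applying $1+u\partial_z\partial_w$ and setting $z=w=0$.
Following~\cite{LS81}, we check that this operation preserves admissibility.
Only the absence of zeros needs an argument. Let $P$ be admissible, and let all
the variables have positive real part. By Hurwitz's theorem,
$\partial_wP=\lim_{w\to+\infty}P/w$ either vanishes identically or has no zero.
In the first case $P+u\partial_z\partial_wP=P$. In the second case, with the
remaining variables fixed, $P/\partial_wP=w-w_0$ with $\Re w_0\le0$, while
$\partial_z\partial_wP/\partial_wP$ is zero or equals $1/(z-z_0)$ with
$\Re z_0\le0$. Hence
\begin{equation*}
\Re\frac{P+u\partial_z\partial_wP}{\partial_wP}>0 .
\end{equation*}
In both cases $P+u\partial_z\partial_wP$ has no zero. By Hurwitz's theorem this
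persists at $z=w=0$, since the constant term is positive. The claim follows.

Now let $m\to\infty$. As the coefficients are non-negative, we get
$\mathcal{Z}(z,w)\ge\mathcal{Z}(0,0)>0$ for non-negative variables, and
Hurwitz's theorem gives assertion~(1).

For assertion~(2), it suffices to determine the sign of the mixed derivative of
$\log P$ in two distinct variables, for an admissible $P$ at a point with
positive coordinates. We have $P(e^{i\phi}z,e^{-i\phi}w)=P(z,w)$ for real
$\phi$. Taking $\phi$ slightly below $\pi/2$, we see that $P\neq0$ whenever
each $z$ variable is positive or lies in the upper half-plane, and each $w$
variable is positive or lies in the lower half-plane. Fix all the variables
except two, called $\zeta$ and $\zeta'$, at positive values, and write
\begin{equation*}
P=p_0+p_1\zeta+p_2\zeta'+p_3\zeta\zeta',\qquad
\partial_\zeta\partial_{\zeta'}\log P=\frac{p_0p_3-p_1p_2}{P^2}.
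\end{equation*}
If $p_0p_3\neq p_1p_2$ and $\zeta$ is not real, then $P$ vanishes at
$\zeta'=-(p_0+p_1\zeta)/(p_2+p_3\zeta)$, and
\begin{equation*}
\Im\zeta'=\frac{p_0p_3-p_1p_2}{|p_2+p_3\zeta|^2}\,\Im\zeta .
\end{equation*}
Hence $p_0p_3-p_1p_2\le0$ if the two variables are of the same kind, and
$p_0p_3-p_1p_2\ge0$ if they are of different kinds. We sum these inequalities
over the occurrences of the variables in the approximating trace. Locally
uniform convergence implies convergence of the derivatives, so letting
$m\to\infty$ proves assertion~(2). \qed

\end{document}
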